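\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the polygonal functional calculus]
{A short proof of the polygonal functional calculus for operators with finite peripheral spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a Banach space operator whose spectrum lies in the closed unit disc and meets the circle in a finite set $E$. Suppose that $\norm{(z-T)^{-1}}\lesssim {\rm dist}(z,E)^{-1}$ for $|z|>1$. Bouabdillah and Le Merdy showed that $T$ has a bounded functional calculus on a polygon contained in the disc in two cases: (i) $T$ is a positive contraction, or more generally a contractively regular operator, on $L^p$ with $1<p<\infty$; (ii) $T$ is polynomially bounded and the resolvent estimate holds near $E$ in the sense of $R$-boundedness. We deduce both results from one criterion, proved by means of a telescoping series. On $L^p$, a short convexity argument takes the place of dilation theory. We use neither the Franks--McIntosh decomposition, nor the sectorial $H^\infty$ functional calculus, nor an ergodic theorem for $T$.
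\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Banach space $X$, with spectrum $\sigma(T)$. Write $\D$ for the open unit disc and $\T$ for the unit circle. We are concerned with open sets $\Omega\subset\D$ for which there is a constant $K$ such that
\begin{equation}\label{VN}
\norm{\phi(T)}\leq K\sup_{z\in\Omega}|\phi(z)|
\qquad\text{for every polynomial }\phi.
\end{equation}
The case $\Omega=\D$ is polynomial boundedness. If $\Omega$ can be taken to be a polygon (always open and convex in this paper), one speaks of a bounded polygonal functional calculus. This forces $\sigma(T)\cap\T$ to lie in a finite set $E\subset\T$, with
\begin{equation}\label{Res}
\norm{(z-T)^{-1}}\leq \frac{C}{{\rm dist}(z,E)},\qquad |z|>1,
\end{equation}
for some constant $C$. Operators with spectrum in $\overline\D$ which satisfy (\ref{Res}) are called Ritt$_E$ in \cite{BLM}.

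On Hilbert space, de Laubenfels \cite{dL} proved that polynomial boundedness and (\ref{Res}) together give a bounded polygonal functional calculus; see also Franks and McIntosh \cite{FMI}. Bouabdillah and Le Merdy obtained the following two extensions \cite[Corollary 3.10, Remark 4.5, Theorem 4.7]{BLM}. The definitions of $R$-boundedness and contractive regularity are recalled in Sections \ref{S2} and \ref{S4}.

\begin{theorem}\label{Main}
Let $E\subset\T$ be finite and let $T\colon X\to X$ be a bounded operator with $\sigma(T)\subset\D\cup E$. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $X=L^p(S)$ for a measure space $S$ and some $1<p<\infty$, the operator $T$ is contractively regular (for instance, a positive contraction), and $T$ satisfies (\ref{Res}).
\item[(ii)] $T$ is polynomially bounded, and each $\xi\in E$ has a neighbourhood $\mathcal V$ such that $\{(\xi-z)(z-T)^{-1}: z\in\mathcal V,\ |z|>1\}$ is $R$-bounded.
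\end{itemize}
Then there is a polygon $\Delta\subset\D$, with $\sigma(T)\subset\overline\Delta$ and $\overline\Delta\cap\T=E$, such that (\ref{VN}) holds with $\Omega=\Delta$.
\end{theorem}

For $E=\{1\}$, the two cases go back to \cite{LMX} and \cite{LM} respectively. In \cite{BLM} they have separate proofs. Case (ii) rests on a product of $|E|$ decompositions of Franks--McIntosh type, taken from \cite{ArLM}. Such decompositions remain in use in the later papers \cite{B,LMR}. Case (i) rests on a theorem which glues together the sectorial functional calculi of the operators $I-\overline\xi T$, $\xi\in E$. These calculi come from \cite[Proposition 2.2]{LMX}, which in turn combines Duong's theorem \cite{Du}, Weis's theorem on $R$-analyticity \cite{W} and the angle reduction of Kalton and Weis \cite{KW}. The first two depend on the dilation theory of positive contractions \cite{Ak,AS}.

Our purpose is to prove Theorem \ref{Main} without any of these results. There are two simplifications.

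The first is an explicit decomposition $1=\sum_k g_k^3$ on $\D$, which treats all points of $E$ at once. It is obtained by taking cube roots of the terms of a telescoping series. It leads to a criterion (Theorem \ref{Crit}) which covers both cases, so that no gluing is needed. The way the three factors are used, two for random signs and one for $R$-boundedness, is borrowed from \cite{KW} and from the proof of \cite[Theorem 3.9]{BLM}.

The second is a direct proof that convolution inequalities on $\ell^p(\Z)$ pass to contractively regular operators (Proposition \ref{Transfer}). This principle is due to Coifman, Rochberg and Weiss \cite{CRW} and to Peller \cite{Pe}, who derive it from a dilation. We use instead the available storage function of Willems \cite{Wi}, and observe that its $p$-th root is a seminorm. We have not seen this argument elsewhere. A dilation-free proof of Akcoglu's maximal inequality, which is one consequence of the principle, has recently appeared in \cite{NC}, and we claim no priority for that consequence. To pass from maximal estimates to $R$-boundedness we interpolate, following Weis \cite[Section 4]{W}; see \cite{Fa} for a related extrapolation argument.

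Section \ref{S2} contains three elementary lemmas. The criterion and case (ii) are proved in Section \ref{S3}, and case (i) in Section \ref{S4}. Case (ii) uses only the Dunford--Riesz calculus and the first properties of $R$-bounds. Case (i) also uses four classical inequalities, stated in Subsection \ref{Classical}.

\section{Resolvents near a finite subset of the circle}\label{S2}

If $E$ is empty, Theorem \ref{Main} follows from Cauchy's formula on any polygon $\Delta\supset\sigma(T)$ with $\overline\Delta\subset\D$. From now on $E$ has $N\geq1$ elements. We write $B(X)$ for the algebra of bounded operators on $X$, and we set
$$
R(z,T)=(z-T)^{-1},\qquad \rho(z)={\rm dist}(z,E).
$$

\subsection{A contour}
The function $\rho$ is $1$-Lipschitz, and $\rho\leq2$ on $\T$. For $\zeta,\xi\in\T$ and $a,b\geq0$, we have
\begin{equation}\label{Cos}
|a\zeta-b\xi|^2=(a-b)^2+ab\,|\zeta-\xi|^2,
\qquad\text{hence}\qquad \rho(a\zeta)\geq\sqrt a\,\rho(\zeta).
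\end{equation}
For $0<\delta\leq\frac14$, define
$$
\gamma_\delta(\zeta)=\bigl(1-\delta\rho(\zeta)\bigr)\zeta,\qquad\zeta\in\T.
$$
This is a $2$-Lipschitz parametrisation of a Jordan curve, which lies in $\D\cup E$.

\begin{lemma}\label{Polygon}
There is a polygon $\Delta\subset\D$ with $\gamma_\delta(\T)\subset\overline\Delta$ and $\overline\Delta\cap\T=E$.
\end{lemma}

\begin{proof}
Define $s\in(0,1)$ by $s^2=(1-\delta^2)^2+\delta^2$. Let $\zeta\in\T$, and put $z=\gamma_\delta(\zeta)$ and $\tau=\rho(\zeta)/\delta$. If $\tau\geq1$, then $|z|\leq1-\delta^2\leq s$. If $\tau<1$ and $\xi\in E$ is nearest to $\zeta$, then (\ref{Cos}) gives
$$
|z-(1-\tau)\xi|^2\leq(\tau-\delta^2\tau)^2+\delta^2\tau^2=s^2\tau^2.
$$
In both cases $z$ lies in the convex hull of $E\cup s\overline\D$. Choose a finite set $F\subset\D$ whose convex hull contains $s\overline\D$, and let $\Delta$ be the interior of the convex hull of $E\cup F$. Since points of $\T$ are extreme in $\overline\D$, we have $\overline\Delta\cap\T=E$.
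\end{proof}

\subsection{$R$-bounds}
Let $(\varepsilon_k)$ be independent random signs, each uniform on $\{-1,1\}$. The $R$-bound $\RR(\F)$ of a set $\F\subset B(X)$ is the least $M\in[0,\infty]$ such that
$$
\mathbb E\Bignorm{\sum_k\varepsilon_kB_kx_k}^2\leq M^2\,\mathbb E\Bignorm{\sum_k\varepsilon_kx_k}^2
$$
for all finite families $B_k\in\F$ and $x_k\in X$. The set is $R$-bounded if $\RR(\F)<\infty$. We use the following standard facts \cite[Section 8.1]{HNVW}. The $R$-bound of a single operator is its norm. The $R$-bound is subadditive under sums and finite unions, and submultiplicative under products. Finally,
\begin{equation}\label{Hull}
\RR\bigl(\overline{\rm aco}\,\F\bigr)\leq2\,\RR(\F),
\end{equation}
where $\overline{\rm aco}$ denotes the norm closed absolutely convex hull.

\begin{lemma}\label{Neumann}
Let $(w_j)$ be a family of points outside $\sigma(T)$, let $a_j>0$, and suppose that $\RR\{a_jR(w_j,T)\}\leq M$. Then the discs $|z-w_j|\leq a_j/(2M)$ do not meet $\sigma(T)$, and the operators $a_jR(z,T)$, with $j$ arbitrary and $z$ in the $j$-th disc, form a set with $R$-bound at most $4M$.
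\end{lemma}

\begin{proof}
On the $j$-th disc we have the convergent Neumann series
$$
a_jR(z,T)=\sum_{n\geq0}\Bigl(\frac{w_j-z}{a_j}\Bigr)^n\bigl(a_jR(w_j,T)\bigr)^{n+1}.
$$
By (\ref{Hull}), the $n$-th terms form a set with $R$-bound at most $2(2M)^{-n}M^{n+1}$. These numbers add up to $4M$.
\end{proof}

Taking a single point $w_j$ and then a finite cover, we see that the resolvent is $R$-bounded on every compact set disjoint from $\sigma(T)$.

When $\sigma(T)\subset\overline\D$, we consider the resolvent along the mirror image of $\gamma_\delta$:
$$
\F_\delta(T)=\Bigl\{\rho(\zeta)\,R\bigl((1+\delta\rho(\zeta))\zeta,T\bigr)\,:\,\zeta\in\T\setminus E\Bigr\}.
$$

\begin{lemma}\label{Scale}
Let $\sigma(T)\subset\overline\D$, $0<\delta\leq\frac14$ and $\frac12\leq r<1$. Every element of $\F_\delta(rT)$ has the form $c\,\rho(z)R(z,T)$, with $0<c\leq2$ and $1<|z|\leq3$.
\end{lemma}

\begin{proof}
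Take $z=r^{-1}(1+\delta\rho(\zeta))\zeta$ and $c=\rho(\zeta)/(r\rho(z))$. By (\ref{Cos}), $\rho(z)\geq\rho(\zeta)$.
\end{proof}

\section{Polygonal functional calculus and $R$-bounded resolvents}\label{S3}

In this section, the constants implicit in $\lesssim$ depend only on $E$.

\subsection{An explicit decomposition of unity}
For $z\in\D$, let
$$
u(z)=\frac1N\sum_{\xi\in E}\frac1{1-\overline\xi z}\,.
$$
Each fraction has real part greater than $\frac12$, so ${\rm Re}\,u>\frac12$. Moreover $\rho(z)|u(z)|\to\frac1N$ as $z$ tends to a point of $E$. These two facts give the first of the following estimates on $\D$, and the other two are immediate:
\begin{equation}\label{u}
1\lesssim\rho\,|u|\leq1,\qquad \rho^2|u'|\leq1.
\end{equation}
For $k\in\Z$, put $u_k=2^{-k}u$ and, using principal branches,
$$
g_k=u_k^{1/3}\,(1+u_k)^{-1/3}\,(2+u_k)^{-1/3}.
$$
These functions are holomorphic on $\D$.

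\begin{proposition}\label{Unity}
The functions $g_k$ have the following properties.
\begin{itemize}
\item[(a)] $\sum_{|k|\leq n}g_k^3\to1$ locally uniformly on $\D$ as $n\to\infty$.
\item[(b)] $\sum_{k}\bigl(|g_k|+\rho\,|g_k'|\bigr)\lesssim1$ on $\D$.
\item[(c)] $\displaystyle\int_\T|g_k(\gamma_\delta(\zeta))|\,\frac{|d\zeta|}{\rho(\zeta)}\lesssim1$ for all $k\in\Z$ and $0<\delta\leq\frac14$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $g_k^3=(1+u_{k+1})^{-1}-(1+u_k)^{-1}$, so the sum in (a) telescopes to $(1+2^{-n-1}u)^{-1}-(1+2^nu)^{-1}$. This proves (a).

Let $h(t)=\min(t,t^{-1})^{1/3}$ for $t>0$. Then $h(t^{-1})=h(t)$, and $h(at)\leq h(t)/h(a)$ for $a>0$. Since ${\rm Re}\,u_k>0$, both $|1+u_k|$ and $|2+u_k|$ are at least $\max(1,|u_k|)$. Together with (\ref{u}), this gives
\begin{equation}\label{g}
|g_k|\leq h(|u_k|)\lesssim h(2^k\rho),
\end{equation}
and also
$$
|g_k'|=\frac{|g_k|}3\,\Bigl|\frac{u'}u\Bigr|\,\Bigl|1-\frac{u_k}{1+u_k}-\frac{u_k}{2+u_k}\Bigr|\lesssim\frac{|g_k|}\rho\,.
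$$
The sum $\sum_kh(2^kt)$ is dominated by two geometric series, uniformly in $t$. This proves (b).

Finally, $\frac34\rho(\zeta)\leq\rho(\gamma_\delta(\zeta))\leq\frac54\rho(\zeta)$, because $\rho$ is $1$-Lipschitz. By (\ref{g}), the integral in (c) is therefore at most a constant times
$$
\sum_{\xi\in E}\int_\T h\bigl(2^k|\zeta-\xi|\bigr)\frac{|d\zeta|}{|\zeta-\xi|}
\lesssim\int_0^\infty h(2^kt)\,\frac{dt}t=6.
$$
Here we used that $\frac2\pi|t|\leq|e^{it}-1|\leq|t|$ for $|t|\leq\pi$.
\end{proof}

\subsection{A criterion for a bounded polygonal functional calculus}
If $\sigma(T)\subset\overline\D$ and $0<r<1$, the operators $g_k(rT)$ are defined by the Dunford--Riesz calculus.

\begin{theorem}\label{Crit}
Let $T\in B(X)$ with $\sigma(T)\subset\overline\D$. Suppose that there are $\delta\in(0,\frac14]$ and $K>0$ such that, for every $r\in[\frac12,1)$:
\begin{itemize}
\item[(A)] $\RR\bigl(\F_\delta(rT)\bigr)\leq\frac1{4\delta}$;
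\item[(B)] $\bigl\Vert\sum_{|k|\leq n}\alpha_kg_k(rT)\bigr\Vert\leq K$ for all $n\geq0$ and all signs $\alpha_k=\pm1$.
\end{itemize}
Then $T$ satisfies the conclusion of Theorem \ref{Main}.
\end{theorem}

\begin{proof}
Let $\Delta$ be given by Lemma \ref{Polygon}, and let $\phi$ be a polynomial with $|\phi|\leq1$ on $\overline\Delta$. Fix $r$, and write $T_r=rT$ and $\gamma=\gamma_\delta$.

For $\zeta\in\T\setminus E$, the segment $[\gamma(\zeta),\zeta]$ lies within distance $2\delta\rho(\zeta)$ of the point $(1+\delta\rho(\zeta))\zeta$. Apply Lemma \ref{Neumann} with $M=1/(4\delta)$. It shows that these segments do not meet $\sigma(T_r)$, and that
$$
\mathcal G=\bigl\{\rho(\zeta)R(\gamma(\zeta),T_r):\zeta\in\T\setminus E\bigr\}
\qquad\text{satisfies}\qquad\RR(\mathcal G)\leq\delta^{-1}.
$$
Since also $\sigma(T_r)\subset\D$, the spectrum of $T_r$ lies strictly inside the curve $\gamma$. Thus for $\lambda<1$ close to $1$, the curve $\lambda\gamma$ lies in $\D$ and surrounds $\sigma(T_r)$. Write Cauchy's formula for the bounded function $\phi g_k$ on $\lambda\gamma$, and let $\lambda\to1$. By bounded convergence,
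$$
B_k:=(\phi g_k)(T_r)=\frac1{2\pi i}\int_\T\frac{(\phi g_k)(\gamma(\zeta))}{\rho(\zeta)}\;\rho(\zeta)R(\gamma(\zeta),T_r)\,d\gamma(\zeta).
$$
We have $|d\gamma(\zeta)|\leq2|d\zeta|$. So by Proposition \ref{Unity}(c), all the $B_k$ lie in a multiple of $\overline{\rm aco}\,\mathcal G$, the multiple depending only on $E$. By (\ref{Hull}),
$$
L:=\RR\{B_k:k\in\Z\}\lesssim\delta^{-1}.
$$

Fix $n\geq 0$ and consider the random operator $G=\sum_{|k|\leq n}\varepsilon_kg_k(T_r)$, for which $\norm G\leq K$ by (B). For $x\in X$, orthogonality of the $\varepsilon_k$ gives
$$
\sum_{|k|\leq n}(\phi g_k^3)(T_r)x=\mathbb E\Bigl[G\sum_{|k|\leq n}\varepsilon_kB_kg_k(T_r)x\Bigr].
$$
The norm of the right-hand side is at most $KL\,(\mathbb E\norm{Gx}^2)^{1/2}\leq K^2L\norm x$. By Proposition \ref{Unity}(a), the left-hand side tends to $\phi(rT)x$ as $n\to\infty$. Letting then $r\to1$, we obtain $\norm{\phi(T)}\lesssim K^2\delta^{-1}$. This is (\ref{VN}) for $\Omega=\Delta$.

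It remains to locate $\sigma(T)$. Applying (\ref{VN}) to the polynomials $(z-a)^n$, we see that every closed disc containing $\Delta$ contains $\sigma(T)$. The intersection of these discs is the compact convex set $\overline\Delta$.
\end{proof}

\subsection{Polynomially bounded operators}

\begin{proof}[Proof of Theorem \ref{Main}, case (ii)]
We may take the neighbourhoods $\mathcal V$ to be open. Removing them from the annulus $1\leq|z|\leq3$ leaves a compact set disjoint from $\sigma(T)$, on which the resolvent is $R$-bounded. Since $\rho(z)\leq|\xi-z|$ for all $\xi\in E$, the hypothesis and (\ref{Hull}) show that
$$
M=\RR\{\rho(z)R(z,T):1<|z|\leq3\}<\infty.
$$
By Lemma \ref{Scale} and (\ref{Hull}), $\RR(\F_\delta(rT))\leq4M$ for all $\delta$ and $r$. So (A) holds as soon as $16M\delta\leq1$.

The function $\psi(z)=\sum_{|k|\leq n}\alpha_kg_k(rz)$ is holomorphic for $|z|<1/r$. Its Taylor series therefore converges uniformly on $\overline\D$, and converges in norm at $T$. By Proposition \ref{Unity}(b), $|\psi|\lesssim1$ on $\overline\D$. Hence polynomial boundedness gives (B), and Theorem \ref{Crit} applies.
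\end{proof}

\begin{remark}
Let $E_s$ be the interior of the convex hull of $E\cup s\D$. The results of \cite{BLM} are also stated in terms of an $H^\infty(E_s)$ functional calculus, and this form follows from the polygonal one. Indeed the polygon $\Delta$ lies in $E_s$ for $s$ close to $1$. If $\phi\in H^\infty(E_s)$ and $0<r<1$, then by Runge's theorem $\phi(r\,\cdot)$ is a uniform limit of polynomials on a neighbourhood of $\overline{E_s}$. Thus (\ref{VN}) gives $\norm{\phi(rT)}\leq K\sup_{E_s}|\phi|$. This is the definition of a bounded $H^\infty(E_s)$ functional calculus in \cite[Subsection 2.2]{LMR}, where it is checked to agree with that of \cite{BLM}.
\end{remark}

\section{Contractively regular operators on $L^p$-spaces}\label{S4}

Fix $1<p<\infty$. An operator $T$ on $L^p(S)$ is contractively regular if
\begin{equation}\label{Reg}
\Bignorm{\max_j|Tx_j|}_p\leq\Bignorm{\max_j|x_j|}_p
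\end{equation}
for all finite families $(x_j)$ in $L^p(S)$. A positive contraction has this property, since it satisfies $|Tx|\leq T|x|$.

\subsection{Transference without dilation}
If $Y$ is a finite dimensional normed space, we let $T$ act coordinatewise on $L^p(S;Y)$. Any seminorm $q$ on $Y$ can be written as $\sup_j|\ell_j|$ for a sequence of linear forms $\ell_j$, and $\ell_j(Tx)=T(\ell_j(x))$. So (\ref{Reg}) and monotone convergence give
\begin{equation}\label{Semi}
\norm{q(Tx)}_p\leq\norm{q(x)}_p,\qquad x\in L^p(S;Y).
\end{equation}

\begin{proposition}\label{Transfer}
Let $T$ be contractively regular on $L^p(S)$ and let $Y$ be a finite dimensional normed space. Let $a_0,a_1,\ldots\in B(Y)$ with $\sum_k\norm{a_k}<\infty$, and let $C$ be the norm on $\ell^p(\Z;Y)$ of the convolution operator
$$
(Af)_n=\sum_{k\geq0}a_kf_{n-k}.
$$
Then $\bigl\Vert\sum_{k\geq0}a_kT^kx\bigr\Vert\leq C\norm x$ for all $x\in L^p(S;Y)$.
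\end{proposition}

\begin{proof}
By (\ref{Semi}), $T$ is a contraction on $L^p(S;Y)$. So by truncation we may assume that $a_k=0$ for $k>m$, where $m\geq1$. For $v=(v_1,\ldots,v_m)\in Y^m$, define
$$
V(v)=\sup_f\ \sum_{n\geq0}\bigl(\norm{(Af)_n}^p-C^p\norm{f_n}^p\bigr).
$$
The supremum is over all finitely supported sequences $(f_n)_{n\geq0}$ in $Y$, extended to $\Z$ by $f_{-k}=v_k$ for $1\leq k\leq m$ and $f_n=0$ for $n<-m$.

The zero sequence shows that $V\geq0$, and the definition of $C$ shows that $V(v)\leq C^p\sum_k\norm{v_k}^p$. For fixed $(f_n)_{n\geq0}$, each $(Af)_n$ is an affine function of $v$, so $V$ is a supremum of convex functions. Also $V(\lambda v)=|\lambda|^pV(v)$ for $\lambda\in\C$. Hence $V^{1/p}$ is the gauge of the absolutely convex set $\{V\leq1\}$. In other words, $V^{1/p}$ is a seminorm on $Y^m$.

Now restrict the supremum to sequences with a prescribed value $f_0=v_0$. Separate the term $n=0$ and shift the index in the remaining terms. This gives
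$$
V(v_1,\ldots,v_m)\geq\Bignorm{\sum_{k=0}^ma_kv_k}^p-C^p\norm{v_0}^p+V(v_0,\ldots,v_{m-1}).
$$
Substitute $v_k=(T^kx)(s)$ and integrate over $s\in S$. With $y=(x,Tx,\ldots,T^{m-1}x)$, an element of $L^p(S;Y^m)$, we get
$$
\Bignorm{\sum_{k=0}^ma_kT^kx}^p-C^p\norm x^p\leq\int_SV(Ty)-\int_SV(y).
$$
The right-hand side is nonpositive, by (\ref{Semi}) applied to $q=V^{1/p}$.
\end{proof}

\subsection{Four classical inequalities}\label{Classical}
Below, $C_p$ denotes a constant depending only on $p$.

\smallskip
(I) \emph{Marcinkiewicz} \cite[Chapter 8]{EG}. Let $\psi\in C^1(\T\setminus\{1\})$ satisfy $|\psi(\zeta)|+|\zeta-1|\,|\psi'(\zeta)|\leq1$. Then convolution with the sequence of Fourier coefficients of $\psi$ has norm at most $C_p$ on $\ell^p(\Z)$.

\smallskip
(II) \emph{Hardy--Littlewood} \cite{HL}. The maximal function $f^*_n=\sup_{j\geq0}\frac1{j+1}\sum_{k=0}^j|f_{n-k}|$ satisfies $\norm{f^*}_{\ell^p(\Z)}\leq C_p\norm f_{\ell^p(\Z)}$.

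\smallskip
(III) \emph{Riesz--Thorin} \cite[Theorems 5.1.1 and 5.1.2]{BL}. Let $p\leq2$. If a linear map has norm $M_0$ on $L^p(S;\ell^p_J)$ and norm $M_1$ on $L^p(S;\ell^\infty_J)$, then its norm on $L^p(S;\ell^2_J)$ is at most $M_0^{p/2}M_1^{1-p/2}$.

\smallskip
(IV) \emph{Khintchine--Kahane} \cite[Chapter 6]{HNVW}. For $x_1,\ldots,x_J\in L^p(S)$, the quantities $(\mathbb E\norm{\sum_j\varepsilon_jx_j}_p^2)^{1/2}$ and $\norm{(x_j)}_{L^p(S;\ell^2_J)}$ agree up to a factor $C_p$.

\subsection{Ritt$_E$ contractively regular operators}

\begin{proof}[Proof of Theorem \ref{Main}, case (i)]
By (\ref{Semi}), $T$ is a contraction on each $L^p(S;\ell^1_J)$, so its adjoint on $L^{p'}(S)$ is contractively regular. The other hypotheses, and the conclusion, are unchanged by taking adjoints. We may therefore assume that $p\leq2$.

We check the two conditions of Theorem \ref{Crit}. Implicit constants now depend only on $p$, $E$ and the constant in (\ref{Res}).

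\smallskip
\emph{Condition} (B). Let $\psi(z)=\sum_{|k|\leq n}\alpha_kg_k(rz)$. Its Taylor coefficients are summable. By (\ref{Cos}) we have $\rho(\zeta)\leq\sqrt2\,\rho(r\zeta)$ on $\T$, so Proposition \ref{Unity}(b) gives
$$
|\psi|+\rho\,|\psi'|\lesssim1\qquad\text{on }\T.
$$
Fix a smooth partition of unity $(\chi_\xi)_{\xi\in E}$ on $\T$ such that $\chi_\xi$ vanishes near $E\setminus\{\xi\}$. On the support of $\chi_\xi$ we have $|\zeta-\xi|\lesssim\rho(\zeta)$. Hence (I) applies to a fixed multiple of $\chi_\xi\psi$, after a rotation taking $\xi$ to $1$. A rotation does not affect the norm of the convolution operator. Summing over $\xi$, we find that convolution with the Taylor coefficients of $\psi$ has norm $\lesssim1$ on $\ell^p(\Z)$. Proposition \ref{Transfer} with $Y=\C$ yields $\norm{\psi(T)}\lesssim1$, which is (B).

\smallskip
\emph{Condition} (A). Let $\zeta_1,\ldots,\zeta_J\in\T\setminus E$ and put $w_j=(1+\delta\rho(\zeta_j))\zeta_j$. Consider the diagonal map
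$$
D\colon(x_j)_{j\leq J}\longmapsto\bigl(\rho(\zeta_j)R(w_j,rT)x_j\bigr)_{j\leq J}.
$$
By Lemma \ref{Scale} and (\ref{Res}), each diagonal entry has norm $\lesssim1$. So $D$ has norm $\lesssim1$ on $L^p(S;\ell^p_J)=\ell^p_J(L^p(S))$.

Next, since $\delta\rho(\zeta_j)=|w_j|-1$, expanding the resolvents gives
$$
\delta D=\sum_{k\geq0}a_k(rT)^k,\qquad
a_k={\rm diag}\bigl((|w_j|-1)\,w_j^{-k-1}\bigr)_{j\leq J}.
$$
For each $j$, the numbers $(|w_j|-1)|w_j|^{-k-1}$ decrease in $k$ and have sum $1$. They therefore define a convex combination of the averages in (II). Consequently, for $f\in\ell^p(\Z;\ell^\infty_J)$,
$$
\Bignorm{\sum_{k\geq0}a_kf_{n-k}}_{\ell^\infty_J}\leq F^*_n,
\qquad\text{where }F_n=\norm{f_n}_{\ell^\infty_J}.
$$
By (II) and Proposition \ref{Transfer}, applied to $rT$ with $Y=\ell^\infty_J$, the map $D$ has norm $\lesssim\delta^{-1}$ on $L^p(S;\ell^\infty_J)$.

By (III), $D$ has norm $\lesssim\delta^{p/2-1}$ on $L^p(S;\ell^2_J)$. The points $\zeta_j$ were arbitrary, so (IV) gives
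$$
\delta\,\RR\bigl(\F_\delta(rT)\bigr)\lesssim\delta^{p/2},
$$
uniformly in $r$. Thus (A) holds for $\delta$ small enough, and Theorem \ref{Crit} completes the proof.
\end{proof}

\end{document}
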